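\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}_j}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\TG}{\mathcal{T}_{j,G}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the dimension approximation theorem
for graph directed attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farkas proved that each component of the attractor of a strongly connected
graph directed system of similarities contains a strongly separated
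self-similar set of almost the same Hausdorff dimension, whose transformation
group is dense in that of the system. We give a short proof which needs no
approximation in the orthogonal group and shows that the two groups can be
made equal. We also give short proofs of the versions of the theorem in which
all the similarity ratios coincide.
\end{abstract}

\section{Introduction}

Our aim is to simplify the proof of a theorem of Farkas
\cite[Theorem 1.1]{FarkasGD} which transfers results on strongly separated
self-similar sets to graph directed attractors with arbitrary overlaps. Planar
self-similar sets were approximated in this way by Peres and Shmerkin \cite{PS}
and by Orponen \cite[Lemma 3.4]{Orponen}; Shmerkin \cite[Lemma 4.2]{Shmerkin}
gives a concise account. The case of self-similar sets in $\R^d$ is
\cite[Proposition 1.8]{FarkasProj}, which was used recently by Jin and
Sahlsten \cite{JS}. Morris and Sert \cite{MS} prove a related result for
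self-affine systems.

A classical packing argument gives a separated subsystem of almost full
dimension. The difficulty is to keep the transformation group. In
\cite{FarkasGD} generators are modified until their fixed points are distinct,
and are then separated by raising them to high powers. Taking powers can shrink
the group, so the exponents are chosen by means of
\cite[Proposition 2.2]{FarkasProj}, which rests on Kronecker's simultaneous
approximation theorem. The packing is then carried out in a cylinder that the
generators have left free.

Here the packing itself separates the generators. Given maps $f_0,\dots,f_n$
with disjoint images and generators $g_1=\mathrm{Id},g_2,\dots,g_k$, where
$k\le n$, we replace $f_0$ by the $k$ maps $f_0f_ig_i$. The images stay
disjoint, and every $g_i$ can be recovered by cancellation. This removes four
of the six auxiliary results used in the original proof
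\cite[Proposition 2.1 and Lemmas 2.2--2.4]{FarkasGD}, and it gives equality of
the groups in place of density. The other two ingredients, finite generation
and packing, are proved below in a paragraph each.

The closest precedent known to us is the remark following
\cite[Lemma 3.4]{Orponen}, where one map of a planar packing is composed with an
additional map in order to retain an irrational rotation. The cancellation is
of the kind familiar from Nielsen transformations of generating sets.

Section \ref{sec:def} fixes the notation, Section \ref{sec:thms} states the
theorems and Section \ref{sec:app} gives a consequence of the equality of
groups. The theorems are proved in Section \ref{sec:proofs}, the main one
first.

\subsection{Definitions and Notations}\label{sec:def}

A similarity of $\R^d$ has the form $f(x)=r(f)T(f)x+v$, with ratio $r(f)>0$ and
orthogonal part $T(f)\in\mathbb{O}_d$. We write $fg$ for $f\circ g$. Both $r$
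and $T$ are homomorphisms on the group of similarities. We give $\mathbb{O}_d$
the metric of the operator norm.

A \emph{self-similar iterated function system} (SS-IFS) is a finite family
$\{S_i\}_{i=1}^m$ of contracting similarities. Its \emph{attractor} is the
nonempty compact set $K$ determined by $K=\bigcup_iS_i(K)$, and the
\emph{strong separation condition} (SSC) says that this union is disjoint. Its
\emph{transformation group} is the group generated by the $T(S_i)$. The only
result on dimension that we quote is the formula of Moran and Hutchinson
\cite{Hutchinson}: under the SSC,
\begin{equation}\label{eq:moran}
\sum_{i=1}^m r(S_i)^{\dim_HK}=1 .
\end{equation}

Let $G$ be a finite directed graph with vertices $1,\dots,q$ and edge set
$\cE\ne\emptyset$; loops and multiple edges are allowed. Let $\cE_{i,l}$ be the
set of edges from $i$ to $l$. A \emph{graph directed iterated function system}
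(GD-IFS) assigns a contracting similarity $S_e$ of $\R^d$ to each edge $e$. Its
\emph{attractor} is the tuple $(K_1,\dots,K_q)$ of nonempty compact sets
determined by
\begin{equation}\label{eq:gd}
K_i=\bigcup_{l=1}^q\ \bigcup_{e\in\cE_{i,l}}S_e(K_l).
\end{equation}
The system is \emph{strongly connected} if each vertex can be reached from each
other vertex by a directed path. Such a path can then be chosen of length less
than $q$. As in \cite{FarkasGD}, we always assume that the $K_i$ are not all
singletons.

For a path $\be=(e_1,\dots,e_k)$ from $i$ to $l$ put
$S_\be=S_{e_1}\cdots S_{e_k}$, $r_\be=r(S_\be)$ and
$K_\be=S_\be(K_l)\subseteq K_i$. The empty path gives the identity map, and $*$
denotes concatenation. Let $\mathcal{C}_j$ be the set of \emph{cycles at $j$},
meaning nonempty paths from $j$ to $j$, and let
\[
\cS=\{S_\be:\be\in\mathcal{C}_j\}.
\]
This is a semigroup of contracting similarities which map $K_j$ into itself.
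Let $\Gamma_j$ be the group of similarities that it generates. The
\emph{$j$-th transformation group} of the GD-IFS is $\TG=T(\Gamma_j)$, the
group generated by $T(\cS)$.

Finally, $B(x,\gamma)$ is an open ball, $|X|$ is the cardinality of $X$, and
$\cH^t=\lim_{\gamma\to0}\cH^t_\gamma$ is Hausdorff measure, where
$\cH^t_\gamma$ is defined by covers with sets of diameter at most $\gamma$. In
particular $\cH^0$ is counting measure.

\subsection{The approximation theorems}\label{sec:thms}

In this section and in Section \ref{sec:proofs} we fix a strongly connected
GD-IFS in $\R^d$ with attractor $(K_1,\dots,K_q)$, and a vertex $j$. No
separation condition is assumed. We call an SS-IFS $\{S_i\}_{i=1}^m$ an
\emph{$\varepsilon$-approximation of $K_j$} if its maps belong to $\cS$, it
satisfies the SSC, and its attractor $K$ satisfies
\[
K\subseteq K_j,\qquad \dim_HK>\dim_HK_j-\varepsilon .
\]
The main result contains \cite[Theorem 1.1]{FarkasGD}, where the transformation
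group is shown to be dense in $\TG$.

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there is an $\varepsilon$-approximation of $K_j$
whose maps generate the group $\Gamma_j$. In particular, its transformation
group is equal to $\TG$.
\end{thm}

One can ask instead for maps with nearly the same linear part. The next three
statements are Theorem 1.3, Corollary 1.4 and Theorem 1.5 of \cite{FarkasGD}.

\begin{thm}\label{thm:equal}
For every $\varepsilon>0$ and every $O$ in the closure of $\TG$ there is an
$\varepsilon$-approximation $\{S_i\}_{i=1}^m$ of $K_j$ whose maps have a common
ratio and satisfy $\|T(S_i)-O\|<\varepsilon$.
\end{thm}

If $\TG$ is finite, we may decrease $\varepsilon$ below all distances between
distinct elements of $\TG$, and obtain the following.

\begin{cor}\label{cor:finite}
If $\TG$ is finite, then for every $\varepsilon>0$ and $O\in\TG$ there is an
$\varepsilon$-approximation of $K_j$ whose maps have a common ratio and
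orthogonal part $O$.
\end{cor}

In the plane a common orthogonal part can be achieved for infinite groups too.

\begin{thm}\label{thm:plane}
Let $d=2$. For every $\varepsilon>0$ there is an $\varepsilon$-approximation of
$K_j$ whose maps have a common ratio and a common orthogonal part $O$, where
$O$ generates a dense subgroup of $\TG\cap\mathbb{SO}_2$.
\end{thm}

\subsection{Application of the approximation theorems}\label{sec:app}

Applications to projections, distance sets, products and dimension conservation
can be found in \cite[Section 1.3]{FarkasGD}. The application given there to
arithmetic sums needs a further property of the ratios
\cite[Remark 1.2]{FarkasGD}, which is obtained by inspecting the original
proof. It now follows from the statement of Theorem \ref{thm:main}.

\begin{cor}
Suppose that two strongly connected GD-IFSs have cycles $\be$ and
$\widehat\be$, at vertices $j$ and $\widehat\jmath$ respectively, with
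$\log r_\be/\log r_{\widehat\be}\notin\mathbb{Q}$. Let $\{S_i\}$ and
$\{\widehat S_l\}$ be any systems given by Theorem \ref{thm:main} at these
vertices. Then $\log r(S_i)/\log r(\widehat S_l)\notin\mathbb{Q}$ for some $i$
and $l$.
\end{cor}

\begin{proof}
Otherwise all the numbers $\log r(S_i)$ and $\log r(\widehat S_l)$ are rational
multiples of one number. So are $\log r_\be$ and $\log r_{\widehat\be}$, since
$S_\be$ lies in the group generated by the $S_i$, and likewise for
$\widehat\be$. This contradicts the hypothesis.
\end{proof}

\section{Proof of the approximation theorems}\label{sec:proofs}

Call a family $f_1,\dots,f_n\in\cS$ \emph{separated} if the sets $f_i(K_j)$ are
pairwise disjoint. Its maps send the compact set $K_j$ into itself, so its
attractor lies in $K_j$, and hence the SSC holds. Fix $\varepsilon>0$ and put
\[
t=\max\{0,\ \dim_HK_j-\varepsilon\}.
\]
By \eqref{eq:moran}, a separated family with
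\begin{equation}\label{eq:goal}
\sum_i r(f_i)^t>1
\end{equation}
has an attractor of dimension greater than $t$, and is therefore an
$\varepsilon$-approximation of $K_j$.

The first lemma is a form of the standard fact that a finite graph has finitely
generated fundamental group; compare \cite[Lemma 2.5]{FarkasGD}.

\begin{lem}\label{lem:gen}
The group $\Gamma_j$ is generated by finitely many elements of $\cS$.
\end{lem}

\begin{proof}
Split a cycle at $j$ of length at least $2q$ as $\bu*\bv$, with both parts of
length at least $q$. Let $i$ be the vertex where $\bu$ ends. Choose paths $\ba$
from $j$ to $i$ and $\bb$ from $i$ to $j$, possibly empty, of length less than
$q$. Then
\[
S_{\bu*\bv}=S_{\bu*\bb}\,S_{\ba*\bb}^{-1}\,S_{\ba*\bv},
\]
and the three paths on the right go from $j$ to $j$ and are shorter than
$\bu*\bv$. By induction, the maps of the cycles of length less than $2q$
generate $\Gamma_j$.
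\end{proof}

The second lemma is the classical packing argument. We follow the sketch in
\cite[Lemma 4.2]{Shmerkin} (see also \cite{Falconer}), adding a path back to
$j$ as in \cite[Lemma 2.6]{FarkasGD}.

\begin{lem}\label{lem:pack}
Let $s\ge0$ and $\cH^s(K_j)=\infty$. For all small $\delta>0$ there is a
separated family $\cF_\delta$ of maps with ratios at least $\delta$, such that
$|\cF_\delta|\,\delta^s\to\infty$ as $\delta\to0$.
\end{lem}

\begin{proof}
Let $\rho=\min_{e\in\cE}r(S_e)$, $C=\rho^{-q}\max_i\diam K_i$ and
$0<\delta<\rho^q$. Given $x\in K_j$, iteration of \eqref{eq:gd} gives an
infinite path from $j$ such that $x\in K_\bu$ for each initial segment $\bu$.
Take the shortest such $\bu$ with $r_\bu<\rho^{-q}\delta$. It is nonempty,
$r_\bu\ge\rho^{1-q}\delta$ and $\diam K_\bu<C\delta$. Extend $\bu$ by at most
$q-1$ edges to a cycle at $j$. The map $f_x\in\cS$ of this cycle satisfies
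\[
r(f_x)\ge\delta,\qquad f_x(K_j)\subseteq K_\bu\subseteq B(x,C\delta).
\]
Let $X$ be a maximal subset of $K_j$ with mutual distances at least $2C\delta$.
It is finite, and $\cF_\delta=\{f_x:x\in X\}$ is a separated family of $|X|$
maps. By maximality the balls $B(x,2C\delta)$, $x\in X$, cover $K_j$. Hence
$|X|(4C\delta)^s\ge\cH^s_{4C\delta}(K_j)\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $K_j$ contains a similar copy of every $K_i$, so it has positive
diameter. Any map in $\cS$ therefore sends it bijectively onto a proper subset,
and so it is infinite. Since $t=0$ or $t<\dim_HK_j$, we have
$\cH^t(K_j)=\infty$.

By Lemma \ref{lem:gen} choose generators $g_2,\dots,g_k\in\cS$ of $\Gamma_j$,
and put $g_1=\mathrm{Id}$. By Lemma \ref{lem:pack} choose $\delta<1$ and a
separated family $f_0,f_1,\dots,f_n$ with ratios at least $\delta$ and
$n\delta^t>k$. In particular $n>k$. The required SS-IFS consists of the
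following elements of $\cS$:
\[
f_1,\dots,f_n\qquad\text{and}\qquad h_i=f_0f_ig_i\quad(1\le i\le k).
\]
Indeed, $h_i(K_j)\subseteq f_0(f_i(K_j))$. The sets on the right are pairwise
disjoint and lie in $f_0(K_j)$, which meets none of
$f_1(K_j),\dots,f_n(K_j)$. So the family is separated. It satisfies
\eqref{eq:goal}, because $f_1,\dots,f_n$ alone contribute at least
$n\delta^t>1$. Finally, the group that it generates contains
\[
f_0=h_1f_1^{-1}\qquad\text{and hence}\qquad
g_i=f_i^{-1}f_0^{-1}h_i\quad(1\le i\le k),
\]
so this group is $\Gamma_j$.
\end{proof}

The main theorem is now proved, and the rest of the paper concerns the versions
with a common ratio. The attractor just constructed has dimension greater than
$t$, so we now know that $t<\dim_HK_j$. The next lemma applies the pigeonhole
argument of \cite[Lemma 4.2]{Shmerkin}, a variant of
\cite[Proposition 6]{PS}, directly to the packing.

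\begin{lem}\label{lem:pigeon}
For all $\eta,M>0$ there is a separated family $f_1,\dots,f_n$ with a common
ratio $\lambda$ such that $n\lambda^t>M$ and $\|T(f_i)-T(f_1)\|<\eta$ for all
$i$. If $d=2$, we can require that $T(f_i)=T(f_1)$ for all $i$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:pack} with $t<s<\dim_HK_j$, so that
$|\cF_\delta|\ge\delta^{-s}$ for small $\delta$. Every map in $\cF_\delta$
comes from a cycle of length at most $L=\log\delta/\log\max_er(S_e)$. Its ratio
depends only on how often each edge is used, so at most $(L+1)^{|\cE|}$ ratios
occur. Partition $\mathbb{O}_d$ into finitely many, say $P$, sets of diameter
less than $\eta$. Sort the maps by their ratio and by the set containing their
orthogonal part. The largest class has $n$ members and ratio $\lambda\ge\delta$,
where
\[
n\lambda^t\ge\frac{\delta^{t-s}}{P\,(L+1)^{|\cE|}}\longrightarrow\infty
\qquad(\delta\to0).
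\]

If $d=2$, let $R_\theta$ be the rotation by $\theta$ and fix a reflection $J$.
Write each $T(S_e)$ as $R_{\theta_e}$ or $R_{\theta_e}J$. Since
$JR_\theta=R_{-\theta}J$, a product of at most $L$ of these is $R_\theta$ or
$R_\theta J$, where $\theta=\sum_en_e\theta_e$ with integers $|n_e|\le L$. We
may thus sort by the exact orthogonal part, replacing $P$ by
$2(2L+1)^{|\cE|}$, and the bound still tends to infinity.
\end{proof}

As in \cite{FarkasGD}, the orthogonal parts are then corrected by a map taken
from a finite list.

\begin{proof}[Proof of Theorem \ref{thm:equal}]
By compactness, the inverse of an orthogonal map is a limit of its positive
powers. So the semigroup $T(\cS)$ is dense in the compact group
$\overline{\TG}$. Choose a finite set $H\subseteq\cS$ such that every element
of $\overline{\TG}$ is at distance less than $\varepsilon/2$ from $T(H)$. Apply
Lemma \ref{lem:pigeon} with $\eta=\varepsilon/2$ and
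$M=\max_{h\in H}r(h)^{-t}$, and pick $h\in H$ with
$\|T(h)-T(f_1)^{-1}O\|<\varepsilon/2$. The family $f_1h,\dots,f_nh$ is
separated, has common ratio $\lambda r(h)$ and satisfies \eqref{eq:goal}.
Moreover,
\[
\|T(f_ih)-O\|\le\|T(f_i)-T(f_1)\|+\|T(h)-T(f_1)^{-1}O\|<\varepsilon .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
If $\TG$ is finite, apply Corollary \ref{cor:finite} to a generator of the
cyclic group $\TG\cap\mathbb{SO}_2$. Suppose that $\TG$ is infinite. Then
$T(h)$ has infinite order for some $h\in\cS$. For otherwise $T(\cS)$ would be
closed under inversion, and so equal to $\TG$. By Lemma \ref{lem:gen} the
subgroup $\TG\cap\mathbb{SO}_2$, of index at most two, would be a finitely
generated abelian torsion group, and $\TG$ would be finite.

Apply Lemma \ref{lem:pigeon} with $M=r(h)^{-t}\ge1$ to obtain $f_1,\dots,f_n$
with common ratio $\lambda$ and common orthogonal part $U$. Each of the
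families
\[
\{f_if_l:1\le i,l\le n\}\qquad\text{and}\qquad\{f_if_lh:1\le i,l\le n\}
\]
is separated and has a common ratio. Both satisfy \eqref{eq:goal}, since
$(n\lambda^t)^2>M$. Their orthogonal parts are $U^2$ and $U^2T(h)$. The maps
$U^2$ and $T(h)$ are rotations, so they commute, and $T(h)$ has infinite order.
Hence at least one of $U^2$ and $U^2T(h)$ is a rotation of infinite order. It
lies in $\TG$ and generates a dense subgroup of $\mathbb{SO}_2$, so the
corresponding family is as required.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Falconer}
K.~J. Falconer, Dimensions and measures of quasi self-similar sets,
\emph{Proc. Amer. Math. Soc.} 106 (1989), 543--554.

\bibitem{FarkasGD}
\'A. Farkas, Dimension approximation of attractors of graph directed IFSs by
self-similar sets, arXiv:1505.05746.

\bibitem{FarkasProj}
\'A. Farkas, Projections of self-similar sets with no separation condition,
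\emph{Israel J. Math.} 214 (2016), 67--107; arXiv:1307.2841.

\bibitem{Hutchinson}
J.~E. Hutchinson, Fractals and self-similarity,
\emph{Indiana Univ. Math. J.} 30 (1981), 713--747.

\bibitem{JS}
X. Jin and T. Sahlsten, Absolute continuity of projections and dimension
conservation for self-similar sets and measures, arXiv:2609.29301.

\bibitem{MS}
I.~D. Morris and C. Sert, A variational principle relating self-affine measures
to self-affine sets, arXiv:2303.03437.

\bibitem{Orponen}
T. Orponen, On the distance sets of self-similar sets,
\emph{Nonlinearity} 25 (2012), 1919--1929; arXiv:1110.1934.

\bibitem{PS}
Y. Peres and P. Shmerkin, Resonance between Cantor sets,
\emph{Ergodic Theory Dynam. Systems} 29 (2009), 201--221.

\bibitem{Shmerkin}
P. Shmerkin, Projections of self-similar and related fractals: a survey of
recent developments, in \emph{Fractal Geometry and Stochastics V},
Birkh\"auser, 2015; arXiv:1501.00875.

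\end{thebibliography}
\end{document}
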